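# Score-Free Parameter Calibration via a Multilevel Fluctuation–Dissipation Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact identity for the Jacobian of the stationary statistics of a uniformly elliptic stochastic differential equation with respect to its drift and diffusion parameters. As in the calibration method of Giorgini, Bischoff and Souza, the Jacobian is a time correlation along one unperturbed trajectory. The new identity contains neither the score of the invariant density nor any spatial derivative of the drift. It holds for multiplicative noise, and for drifts and observables that are merely measurable and grow polynomially. From a trajectory of length $T$, the resulting estimator has root-mean-square error $O(T^{-1/2}\log^{3/2}T)$ in every dimension. For piecewise Hölder drifts and observables this improves to $O(T^{-1/2}\log^{1/2}T)$. For periodic models with additive noise, a finite version of the identity is exact for the Euler scheme and removes the $1/\Delta t$ variance of the likelihood-ratio weight.

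**Keywords:** parameter calibration, fluctuation–dissipation theorem, linear response, diffusion parameters, irregular drift

## I. Introduction

Stochastic models are often tuned so that their long-time statistics agree with observed ones. Gradient-based tuning requires the Jacobian of those statistics with respect to the parameters. In large simulation codes this Jacobian is hard to obtain: perturbed runs are expensive, and the drift may contain switches and thresholds that cannot be differentiated.

Giorgini, Bischoff and Souza [1] used the Generalized Fluctuation–Dissipation Theorem (GFDT) to write the Jacobian as a correlation integral along the unperturbed dynamics. Their formula requires the score $\nabla\log\rho$ of the invariant density and, for diffusion parameters, its derivative. Both are learned with generative models [2]. This step comes without an error bound, and Ref. [1] identifies it as a limitation, particularly for diffusion parameters.

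For drift parameters the score can be avoided by likelihood-ratio methods [3–5]. Diffusion parameters are harder, because changing the noise covariance makes the path measures mutually singular [6]. Existing remedies pay for this in one of three ways.

- **They use the density.** The diffusion perturbation is replaced by an equivalent drift built from $\rho$ [1, 7].
- **They differentiate the drift.** This is so for the thermal-response formulas for additive noise [8, 9], the spring method of Fang and Giles [10], and Ni's path-kernel and divergence-kernel formulas [11, 12]. The last two are the closest to our goal. The path-kernel formula is proved at finite time for drifts with Lipschitz gradient, and its stationary version is formal. The divergence-kernel formula uses second derivatives of the drift and is formal in continuous time.
- **They simulate more paths.** Weak-derivative and coupling methods branch additional trajectories off the baseline [13, 14].

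In this work we show that none of these is necessary. The full Jacobian is a correlation between the observable and explicit weights, which use the drift only through its values along the trajectory (Theorem 1). The weights give an estimator that attains the Monte Carlo rate up to logarithms, with no smoothness assumption on the drift or the observable (Theorem 2). To our knowledge, both results are new for diffusion parameters.

Several ingredients are classical. Freezing the drift is the parametrix idea, used in [15, 16] to simulate an auxiliary process. The Hessian weights are of Bismut–Elworthy–Li type [17], and telescoping over scales is the idea behind multilevel Monte Carlo [18]. Derivative-free weights for the initial condition of a scalar equation were obtained from local times in [19]. Our contribution is to telescope over the length of the window on which the drift is frozen, and to realize every level on the same baseline path. The singular parts of neighboring levels then cancel.

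Section II formulates the problem and states the identity. Section III gives an analytic example and the error bound. Section IV treats calibration with a discretized model, and Section V concludes. The proofs are in the appendices.

## II. Motivation and Problem Formulation

Consider the Itô equation in $\mathbb R^d$

$$
dX_t=F(X_t;\theta)\,dt+\Sigma(X_t;\theta)\,dW_t, \tag{1}
$$

with invariant density $\rho_\theta$. Quantities without a parameter label are evaluated at a baseline value $\theta_0$, and the baseline trajectory is stationary. Angle brackets denote expectation for this trajectory, and $\|\cdot\|_p$ is the corresponding $L^p$ norm.

### A. Nonlinear Least Squares

Let $G(\theta)$ collect the stationary means of several observables, and let $G^*$ be their targets. With a positive definite weight matrix $\mathsf W$ and damping $\lambda>0$, the Gauss–Newton step is

$$
\delta\theta=-(S^\top\mathsf W S+\lambda I)^{-1}S^\top\mathsf W\,(G-G^*),\qquad S=\partial G/\partial\theta. \tag{2}
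$$

We compute $S$ entry by entry. From now on $\theta$ is scalar, $A$ is one observable, and $S=\partial_\theta\langle A\rangle_\theta$. Put

$$
\bar A=A-\langle A\rangle,\quad a=\Sigma\Sigma^\top,\quad J=\partial_\theta F,\quad K=\partial_\theta\Sigma,\quad M=\tfrac12(\Sigma K^\top+K\Sigma^\top).
$$

**Assumptions.** The following hold uniformly for $\theta$ near $\theta_0$.

- **(H1)** $\Sigma$ is a $d\times d$ matrix. It is bounded, as are its inverse and its first three derivatives in $x$.
- **(H2)** $F$ is Borel measurable, $|F(x)|\le C(1+|x|)^q$, and $x\cdot F(x)\le C-\kappa|x|$ for some $q\ge0$ and $\kappa>0$. The observable $A$ is Borel measurable and polynomially bounded.
- **(H3)** For each $x$, $F$ and $\Sigma$ are differentiable in $\theta$ at $\theta_0$, with difference quotients bounded by a fixed polynomial in $x$. The matrix $K$ is $C^1$ in $x$ with polynomially bounded gradient.

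Constants $C$ may depend on the model and the observable. They never depend on window lengths or on the tuning parameters of the estimator.

### B. The Generalized Fluctuation–Dissipation Theorem

The main result of [1] can be written as

$$
S=\int_0^\infty\langle\bar A(X_t)\,g(X_0)\rangle\,dt,\qquad
g=\frac{-\nabla\cdot(J\rho)+\nabla\nabla:(M\rho)}{\rho}. \tag{3}
$$

Let $\mathcal L=F\cdot\nabla+\frac12a:\nabla^2$ be the generator, and let $u$ be the centered solution of $\mathcal Lu=-\bar A$. Moving the derivatives in (3) onto $u$ gives the standard dual form

$$
S=\langle J\cdot\nabla u+M:\nabla^2u\rangle. \tag{4}
$$

This remains valid under (H1)–(H3), even when $g$ is not a function (Lemma 1).

**Computational challenge.** The function $u$ is sampled by integrating $\bar A$ over the future, and $\nabla u$ by correlating that integral with the noise. The Hessian is the obstacle. Smoothing $u$ over a time $r$ yields a weight for $\nabla^2u$ of size $1/r$. Averaging over $1/r$ disjoint windows per unit time still leaves a variance of order $1/r$, which diverges as the smoothing is removed.

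### C. A Score-Free Identity for the Jacobian

On a window that starts at time $0$, we compare the trajectory with the dynamics whose drift is frozen at $F(X_0)$.

**Change of measure.** Fix a damping rate $c(x,y)\ge0$ that is Borel in $x$ and $C^2$ in $y$. We require $c$ and these derivatives to be polynomially bounded, and

$$
\sup_{x,y}\big[\,\nu\,|F(y)-F(x)|^2-c(x,y)\,\big]<\infty\quad\text{for every }\nu>0. \tag{5}
$$

For bounded drift one can take $c=0$. The choice $c=(1+|x|^2)^{q+1}+(1+|y|^2)^{q+1}$ is always admissible. Below, $c$ and its $y$-derivatives are evaluated at $(X_0,X_t)$. Define

$$
\begin{aligned}
\varphi_t&=\Sigma^{-1}(X_t)\,[F(X_t)-F(X_0)], & B_t&=W_t+\int_0^t\varphi_{s}\,ds,\\
R_r&=\exp\Big(-\int_0^r\varphi_t\cdot dW_t-\int_0^r\big(\tfrac12|\varphi_t|^2+c\big)dt\Big), & e_r&=\int_0^r[A(X_t)-A(X_0)]\,dt.
\end{aligned} \tag{6}
$$

**Hessian weight for additive noise.** If the baseline $\Sigma$ is constant, set $M=M(X_0)$ and

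$$
\begin{aligned}
H_r&=z^\top Mz-\frac{\operatorname{tr}(a^{-1}M)}{r}-\int_0^r(1-t/r)^2\,M:\nabla^2c\,dt,\\
z&=\frac{a^{-1}[X_r-X_0-rF(X_0)]}{r}-\int_0^r(1-t/r)\,\nabla c\,dt.
\end{aligned} \tag{7}
$$

**Hessian weight for multiplicative noise.** For vectors $v,w$, solve the variational equations of the noise term alone:

$$
dV^v_t=\nabla\Sigma(X_t)[V^v_t]\,dB_t,\qquad
dU_t=\big(\nabla\Sigma(X_t)[U_t]+\nabla^2\Sigma(X_t)[V^v_t,V^w_t]\big)\,dB_t,
$$

with $V_0^v=v$ and $U_0=0$. Let $\gamma^v_r=\int_0^r\nabla c\cdot V_t^v\,dt$ and

$$
I^v_{t_1,t_2}=\frac1{t_2-t_1}\int_{t_1}^{t_2}\Big[\Sigma^{-1}(X_t)V^v_t\cdot dB_t-(t_2-t)\,\nabla c\cdot V^v_t\,dt\Big].
$$

Then

$$
H_r=\sum_{(v,w)}\Big[\partial_wI^v_{0,r/2}+I^v_{0,r/2}\big(I^w_{r/2,r}-\gamma^w_{r/2}\big)\Big]. \tag{8}
$$

The sum runs over the $d$ pairs of corresponding columns of $\Sigma(X_0)$ and $K(X_0)$. The operator $\partial_w$ acts by the chain rule, with $\partial_wX_t=V^w_t$ and $\partial_wV^v_t=U_t$. It holds $B$ and the first argument of $c$ fixed.

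**Levels.** Define

$$
\xi_0=\int_0^1\Sigma^{-1}J(X_t)\cdot dW_t+R_1H_1,\qquad \eta_0=-R_1H_1e_1, \tag{9}
$$

and, for $k\ge1$ and $r=2^{-k}$,

$$
\xi_k=H_r\,(R_r-R_{2r}),\qquad \eta_k=H_r\,(R_{2r}e_{2r}-R_re_r). \tag{10}
$$

The stochastic integral in (9) is the usual likelihood-ratio weight for the drift. All other terms belong to the diffusion response.

**Theorem 1 (score-free GFDT).** *Under (H1)–(H3), the stationary mean of $A$ is differentiable at $\theta_0$, and*

$$
\boxed{\;S=\sum_{k=0}^\infty\left[\int_0^\infty\big\langle\bar A(X_t)\,\xi_k\big\rangle\,dt+\langle\eta_k\rangle\right].\;} \tag{11}
$$

*The integrals and the series converge absolutely. The sum $S_\ell$ of levels $0,\dots,\ell$ satisfies $|S-S_\ell|\le C2^{-\ell/2}$.*

The gain comes from the product in (10). The factor $H_r$ has size $1/r$, but $R_r-R_{2r}$ has size at most $\sqrt r$. Averaging $\xi_k$ over about $1/r$ windows therefore leaves a bounded variance. That variance tends to zero if the drift has any continuity along the path.

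### D. Estimating the Jacobian from One Trajectory

Choose integers $n_0=1$ and $1\le n_k\le2^{k-1}$ for $k\ge1$. In each block $[i,i+1]$, start windows of level $k$ at the times $s=i+j/n_k$, for $0\le j<n_k$. Windows of the same level do not overlap. Let $\xi_k^s,\eta_k^s$ be the weights (9)–(10) computed with time origin $s$.

For integers $T$, $N$ and $\ell$, and with $\widehat A=T^{-1}\int_0^TA(X_t)\,dt$, the estimator is

$$
\widehat S=\frac1T\sum_{i=0}^{T-1}\sum_{k=0}^{\ell}\frac1{n_k}\sum_{j=0}^{n_k-1}\left[\eta_k^s+\xi_k^s\int_s^{i+N+1}\big(A(X_t)-\widehat A\big)\,dt\right]. \tag{12}
$$

**Algorithmic summary.**

1. **Simulate** the baseline for a time $T+N$, keeping the noise increments and the drift values that the integrator has already computed.
2. **Accumulate** $R$, $e$ and $H$ on the windows. The factor $R$ is shared by all parameters and observables, and $H$ is linear in $K$.
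3. **Correlate** the weights with the observable as in (12).

Nothing is trained, and the drift is never evaluated off the trajectory.

## III. Jacobian Results

### A. Analytic Warmup: Dry Friction

Consider $dX=-\alpha\,\mathrm{sign}(X)\,dt+\beta\,dW$ with $\alpha,\beta>0$. Take $A(x)=x^2$ and $\theta=\beta$, so that $J=0$ and $M=\beta$.

**Method 1 (direct differentiation).** The invariant density is proportional to $e^{-2\alpha|x|/\beta^2}$. Hence $\langle|x|\rangle=\beta^2/(2\alpha)$, $\langle x^2\rangle=\beta^4/(2\alpha^2)$, and $S=2\beta^3/\alpha^2$.

**Method 2 (score-based GFDT).** The exact score is $-(2\alpha/\beta^2)\,\mathrm{sign}(x)$, so

$$
g=4\alpha^2/\beta^3-(4\alpha/\beta)\,\delta(x).
$$

Formula (3) is correct as a statement about distributions. Evaluating $g$ at sampled states, however, gives a constant and hence a zero response, even though the score is known exactly.

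**Method 3 (score-free GFDT).** Take $c=0$. Up to a constant, $u=|x|^3/(3\alpha)+\beta^2x^2/(2\alpha^2)$. Appendix A shows that $S_\ell$ is the mean of $Mu''$ after the frozen dynamics has run for a time $r=2^{-\ell}$. With $Z$ an independent standard normal variable,

$$
S_\ell=\frac{\beta^3}{\alpha^2}+\frac{2\beta}{\alpha}\,\mathbb E\,\Big|\,|X_0|-\alpha r+\beta\sqrt r\,Z\,\Big|\;\longrightarrow\;\frac{2\beta^3}{\alpha^2}.
$$

This agrees with Method 1.

### B. Error of the Estimator

Regularity enters only through the modulus

$$
\omega(r)=\sup_{t\le r}\Big(\|F(X_t)-F(X_0)\|_8+\|A(X_t)-A(X_0)\|_8\Big),
$$

which is bounded under (H2). Put

$$
\Lambda_\ell=1+\sum_{k=1}^\ell\Big(\frac{2^k}{n_k}\Big)^{1/2}\Big[\omega(2^{1-k})+2^{-k/2}\Big]. \tag{13}
$$

**Theorem 2 (error bound).** *Assume (H1)–(H3). There are constants $C,\mu>0$ such that, whenever $1\le N\le T$ and $\ell\ge\log_2T$,*

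$$
\|\widehat S-S\|_2\le C\Lambda_\ell\Big(\sqrt{N/T}+e^{-\mu N}\Big). \tag{14}
$$

*In particular, take $T$ large, $N=\lceil\mu^{-1}\log T\rceil$ and $\ell=\lceil\log_2T\rceil$.*

*(a) With $n_k=2^{k-1}$ and no further assumption,*

$$
\|\widehat S-S\|_2\le C\,T^{-1/2}\log^{3/2}T.
$$

*(b) Suppose $\omega(r)\le Cr^\varepsilon$ for some $\varepsilon>0$. Let $n_k$ be the largest power of two not exceeding $\max(1,2^{k-1}/k^2)$. Then*

$$
\|\widehat S-S\|_2\le C\,T^{-1/2}\log^{1/2}T,
$$

*and the total length of all windows is less than $5T$.*

The hypothesis of (b) holds when $F$ and $A$ are Hölder continuous, with polynomially growing constants, on each cell cut out by finitely many hyperplanes (Appendix B.2). This includes polynomial drifts, threshold switches and exceedance indicators. The exponents in (a) and (b) do not depend on $d$.

## IV. Calibration Results

**The Gauss–Newton step.** For $\lambda>0$, the step (2) is a smooth function of $(S,G)$. Time averages estimate $G$ with error $O(T^{-1/2})$. The step computed from one trajectory therefore differs from the exact step by the rates of Theorem 2, in probability.

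**Discretized models.** In practice one calibrates a numerical scheme. Consider the Euler chain

$$
X_{t+h}=X_t+hF(X_t)+\Sigma\,(W_{t+h}-W_t),\qquad h=2^{-\ell}.
$$

Write $\mathsf M=\Sigma^{-1}M\Sigma^{-\top}$. The ordinary likelihood-ratio weight for a diffusion parameter has variance $2\langle\|\mathsf M\|_{\rm HS}^2\rangle/h$ per unit time. The multilevel weight per unit time is

$$
\Xi=\sum_{k=0}^\ell\frac1{n_k}\sum_{j=0}^{n_k-1}\xi_k^{\,j/n_k}.
$$

**Proposition 3.** *Let the coefficients and the observable be periodic in $x$, and read the state modulo the periods. Assume (H1)–(H3) without the condition on $x\cdot F$, and let the baseline $\Sigma$ be constant. Take $c=0$, and replace every time integral by its left-point sum on the grid.*

*Then $S_\ell$ is exactly the derivative of the stationary mean of the Euler chain. If the $n_k$ are powers of two, then $\|\Xi\|_4\le C\Lambda_\ell$, with $C$ independent of $h$ and $\omega$ computed for the chain.*

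The variance of the weight thus falls from order $1/h$ to $O(\log^2(1/h))$ for measurable data, and to $O(1)$ for Hölder data. No bias is introduced.

**Dependence on dimension.** Suppose the noise is additive and the drift is bounded. Take $c=0$, choose the unit of time so that $|\varphi|\le1$, and compute $\omega$ with $\Sigma^{-1}F$ in place of $F$. The moments of $R$ are then bounded by universal constants, and $H_r$ is a centered Gaussian quadratic form under the frozen dynamics. The proof of Lemma 4 gives

$$
\|\Xi\|_4\le C\big(\sup|\Sigma^{-1}J|+\Lambda_\ell\,\sup\|\mathsf M\|_{\rm HS}\big)
$$

with a universal constant $C$.

## V. Conclusions

The response of stationary statistics to drift and diffusion parameters can be read from one unperturbed trajectory, without learning its score or differentiating its drift. Identity (11) keeps the nonintrusive character of the method of [1]. It also covers discontinuous drifts and comes with an error bound at the Monte Carlo rate, up to logarithms.

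The result has several limitations. First, the noise must be uniformly elliptic. This excludes the ENSO triad of [1], whose third noise amplitude is not bounded below. Second, the method needs the noise increments or drift values at the resolution of the simulation. These are available when a model is being calibrated, but not from observed snapshots. Third, multiplicative noise requires the variational equations of the noise term. They use two spatial derivatives of $\Sigma$, as does (3). Fourth, the constant in (14) depends on the dimension, the mixing rate and the inverse noise amplitude. We have not shown that the logarithms are necessary, and we report no numerical comparison.

Natural next steps are hypoelliptic models, higher-order response, and an exact discrete identity for multiplicative noise.

## Appendix A: Derivation of the Score-Free GFDT

### 1. The Poisson representation

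We use the following known facts, which hold under (H1)–(H2) [20, 21].

- Equation (1) has a nonexplosive solution that is unique in law, and a unique invariant law. The stationary process is strongly mixing at an exponential rate.
- For small $\delta$, the function $\exp(\delta\sqrt{1+|x|^2})$ is a Lyapunov function uniformly in $\theta$. All moments of $\rho_\theta$ are therefore bounded uniformly in $\theta$.
- The function $u(x)=\int_0^\infty\mathbb E_x\bar A(X_t)\,dt$ is continuous and polynomially bounded, and lies in $W^{2,p}_{\rm loc}$ for every $p<\infty$. It satisfies $\langle u\rangle=0$ and $\mathcal Lu=-\bar A$ almost everywhere [20, Theorem 1].

Rescale a ball of radius $(1+|x|)^{-q}$ about $x$ to unit size. The rescaled drift is bounded uniformly in $x$, so two local elliptic estimates apply.

First, $\rho_\theta$ is a $W^{1,2}_{\rm loc}$ solution of the stationary Fokker–Planck equation [22]. Harnack's inequality [23, Theorem 8.20] bounds $\rho_\theta(x)$ by a constant times its average over the ball. The moment bounds then give

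$$
\rho_\theta(x)\le C_m(1+|x|)^{-m}\quad\text{for every }m,\text{ uniformly in }\theta. \tag{A1}
$$

Second, the interior estimate [23, Theorem 9.11] and a covering argument show that the $W^{2,2}$ norm of $u$ on the unit ball about $x$ grows at most polynomially. Hence $u\in W^{2,2}((1+|x|)^{-m}dx)$ for some $m$. By cutoff and mollification, $u$ is a limit of $C_c^\infty$ functions in that space. By (A1), the same approximation holds in $W^{2,2}(\rho_\theta)$.

Applying Itô's formula to these approximations and passing to the limit shows that

$$
m_t:=u(X_t)+\int_0^t\bar A(X_s)\,ds=u(X_0)+\int_0^t\nabla u\cdot\Sigma\,dW. \tag{A2}
$$

So $m$ is a martingale, and it has moments of all orders.

Let $Z\in L^4$ depend only on the path on $[0,t_0]$. For $t\ge t_0$ we have $\langle Z\int_0^t\bar A\rangle=\langle Zm_{t_0}\rangle-\langle Zu(X_t)\rangle$. By mixing, $\langle Zu(X_t)\rangle$ and $\langle Z\bar A(X_t)\rangle$ decay exponentially. Therefore

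$$
\int_0^\infty\langle\bar A(X_t)\,Z\rangle\,dt=\langle Zm_{t_0}\rangle, \tag{A3}
$$

and the integral converges absolutely.

**Lemma 1.** *The derivative $S$ exists and is given by (4).*

*Proof.* The identity $\langle\mathcal L_\theta f\rangle_\theta=0$ extends from $f\in C_c^\infty$ to $f=u$. Consequently

$$
\langle A\rangle_\theta-\langle A\rangle=\langle(\mathcal L_\theta-\mathcal L)u\rangle_\theta. \tag{A4}
$$

By (H3) and (A1), the right side is $O(|\theta-\theta_0|)$. This applies to every bounded Borel observable. By truncation and (A1), $\langle f\rangle_\theta\to\langle f\rangle$ whenever $\int|f|(1+|x|)^{-m}dx<\infty$ for some $m$.

Now divide (A4) by $\theta-\theta_0$. By (H3) and dominated convergence, the integrand tends to $J\cdot\nabla u+M:\nabla^2u$ in such a weighted $L^1$ space. With (A1), this gives (4). ∎

### 2. The frozen dynamics

Fix $x$. For a Brownian motion $B$, define

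$$
dY_t=F(x)\,dt+\Sigma(Y_t)\,dB_t,\quad Y_0=y,\qquad
\Gamma_t=e^{-\int_0^tc(x,Y_s)ds},\qquad
Q_tf(y)=\widetilde{\mathbb E}_y[\Gamma_tf(Y_t)].
$$

Derivatives of $Q_tf$ are taken in $y$ with $x$ fixed. The frozen drift is constant, so $V$ and $U$ of Section II.C, computed along $Y$, are the first and second derivatives of this flow.

Let $\mathcal C$ be the class of $C^2$ functions that are polynomially bounded together with their first two derivatives. The semigroup $Q_t$ preserves $\mathcal C$ and solves the backward equation. Its derivatives may be taken under the expectation [24, Chapter 2].

With sums over the same column pairs as in (8), set

$$
\mathsf A_r=\sum V_r^v(V_r^w)^\top,\qquad
\mathsf b_r=\sum\big(U_r-\gamma^v_rV^w_r-\gamma^w_rV^v_r\big),\qquad
\mathsf c_r=\sum\big(\gamma^v_r\gamma^w_r-\partial_w\gamma^v_r\big).
$$

**Lemma 2.** *For $f\in\mathcal C$ and $0<r\le1$,*

$$
M(x):\nabla^2Q_rf(x)=\widetilde{\mathbb E}_x[\Gamma_rH_rf(Y_r)]
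=\widetilde{\mathbb E}_x\big[\Gamma_r(\mathsf A_r:\nabla^2f+\mathsf b_r\cdot\nabla f+\mathsf c_rf)(Y_r)\big]. \tag{A5}
$$

*For every finite $p$, the $L^p(\widetilde{\mathbb E}_x)$ norms of*

$$
rH_r,\qquad r^{-1/2}\big(\mathsf A_r-\Sigma K^\top(x)\big),\qquad r^{-1/2}\mathsf b_r,\qquad r^{-1}\mathsf c_r
$$

*are bounded by a polynomial in $x$, uniformly in $r$.*

*Proof.* The last expression in (A5) follows by differentiating $\Gamma_rf(Y_r)$ twice in $y$. Here we use $\sum vw^\top=\Sigma K^\top$, whose symmetric part is $M$.

*Multiplicative noise.* The process $P_t=\Gamma_tQ_{r-t}f(Y_t)$ is a martingale, with $dP_t=\Gamma_t\nabla Q_{r-t}f\cdot\Sigma\,dB_t$. Differentiating $Q_rf(y)=\widetilde{\mathbb E}_yP_t$ in the direction $v$ gives

$$
\nabla Q_rf(y)\cdot v=\widetilde{\mathbb E}_y\big[\Gamma_t\nabla Q_{r-t}f(Y_t)\cdot V^v_t\big]-\widetilde{\mathbb E}_y[P_r\gamma^v_t].
$$

Average this over $t\in[0,r]$. By the Itô isometry, the first term becomes $r^{-1}\widetilde{\mathbb E}_y[P_r\int_0^r\Sigma^{-1}V^v\cdot dB]$. In the second, $\int_0^r\gamma_t^v\,dt=\int_0^r(r-t)\nabla c\cdot V_t^v\,dt$. Hence

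$$
\nabla Q_rf(y)\cdot v=\widetilde{\mathbb E}_y[\Gamma_rI^v_{0,r}f(Y_r)]. \tag{A6}
$$

Apply (A6) at time $r/2$ to the function $Q_{r/2}f$, and differentiate in the direction $w$:

$$
\nabla^2Q_rf[v,w]=\widetilde{\mathbb E}_y\Big[\Gamma_{r/2}\Big\{\big(\partial_wI^v_{0,r/2}-I^v_{0,r/2}\gamma^w_{r/2}\big)Q_{r/2}f+I^v_{0,r/2}\,\nabla Q_{r/2}f\cdot V^w_{r/2}\Big\}(Y_{r/2})\Big].
$$

Use the Markov property, and apply (A6) on $[r/2,r]$ to the last term. Summing over the column pairs gives the weight (8).

*Additive noise.* Shift the Brownian motion by $\epsilon\Sigma^{-1}v\,t/r$. The Cameron–Martin formula gives

$$
Q_rf(x+\epsilon v)=\widetilde{\mathbb E}_x\Big[f(Y_r)\exp\Big(\frac{\epsilon\,\Sigma^{-1}v\cdot B_r}{r}-\frac{\epsilon^2|\Sigma^{-1}v|^2}{2r}-\int_0^rc\big(x,Y_t+\epsilon(1-t/r)v\big)dt\Big)\Big].
$$

Differentiating twice at $\epsilon=0$ and contracting with $M$ gives the weight (7).

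*Bounds.* By (H1) and the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities, $V_t^v-v$ and $U_t$ are $O(\sqrt t)$ in every $L^p$. The moments of $Y_t$ are polynomial in $x$. It follows that $\gamma_r$ and $\partial_w\gamma_r$ are $O(r)$, while $I$, $\partial_wI$ and $z$ are $O(r^{-1/2})$. All constants are polynomial in $x$, which proves the stated bounds. ∎

### 3. Returning to the baseline trajectory

**Lemma 3.** *Let $t\le1$, and let $\Psi$ be a functional of the path and of $B$ on $[0,t]$ that is integrable under the frozen dynamics. Then*

$$
\mathbb E[R_t\Psi\mid X_0=x]=\widetilde{\mathbb E}_x[\Gamma_t\Psi], \tag{A7}
$$

*and, for $p\ge1$,*

$$
\mathbb E\big[\,|R_t\Psi|^p\mid X_0=x\big]\le C_p\big(\widetilde{\mathbb E}_x|\Psi|^{2p}\big)^{1/2}. \tag{A8}
$$

*Proof.* By (6), $dX=F(X_0)\,dt+\Sigma(X)\,dB$. Until the path leaves a fixed ball, $\varphi$ is bounded. Girsanov's theorem therefore gives (A7) for $\Psi\ge0$ restricted to paths that stay in the ball. Neither dynamics explodes, so monotone convergence removes the restriction. The general case follows by linearity.

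For $p\ge1$, the process $R_t^p$ is the stochastic exponential of $-p\int\varphi\cdot dW$ multiplied by

$$
\exp\int_0^t\big[\tfrac12(p^2-p)|\varphi|^2-pc\big]ds.
$$

This factor is bounded by (5). Hence $\mathbb E[R_t^p\mid X_0]\le C_p$. Finally, apply the Cauchy–Schwarz inequality to $R_t^{p-1/2}\cdot R_t^{1/2}|\Psi|^p$ and use (A7). This gives (A8). ∎

Lemmas 2 and 3, together with $dR=-R(\varphi\cdot dW+c\,dt)$, give for every finite $p$

$$
\|R_tH_r\|_p\le C_p/r\quad(r\le t\le1),\qquad \|R_r-1\|_p\le C_p\sqrt r. \tag{A9}
$$

### 4. Proof of Theorem 1

Define

$$
D(r)=\langle R_rH_r\,(m_r-e_r)\rangle,\qquad\text{where}\quad m_r-e_r=u(X_r)+r\bar A(X_0).
$$

**Step 1: two weights with the same mean.** Let $f\in\mathcal C$ and $r\le1/2$. By (A5), (A7) and $Q_{2r}=Q_rQ_r$,

$$
\mathbb E[R_{2r}H_rf(X_{2r})\mid X_0]=M:\nabla^2Q_{2r}f(X_0)=\mathbb E[R_{2r}H_{2r}f(X_{2r})\mid X_0]. \tag{A10}
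$$

After averaging over $X_0$, the outer expressions are continuous in $f\in L^2(\rho)$, by (A9) and stationarity. Their equality therefore extends to $f=u$. Applying (A10) also to $f=1$, multiplied by $2r\bar A(X_0)$, we obtain

$$
D(2r)=\langle R_{2r}H_r\,(m_{2r}-e_{2r})\rangle.
$$

**Step 2: telescoping.** Since $m$ is a martingale, $\langle R_rH_rm_r\rangle=\langle R_rH_rm_{2r}\rangle$. For $r=2^{-k}$ this gives

$$
D(r)-D(2r)=\langle\xi_km_{2r}\rangle+\langle\eta_k\rangle.
$$

By (A3), this is term $k$ of (11). By (A2), (A3) and the Itô isometry, term $0$ equals $\langle J\cdot\nabla u\rangle+D(1)$. Hence

$$
S_\ell=\langle J\cdot\nabla u\rangle+D(2^{-\ell}). \tag{A11}
$$

**Step 3: the limit.** Transfer the last equality of (A5) to the baseline by (A7), and extend it to $u$ by approximation in $W^{2,2}(\rho)$. The result is

$$
D(r)=\Big\langle R_r\big[\mathsf A_r:\nabla^2u(X_r)+\mathsf b_r\cdot\nabla u(X_r)+\mathsf c_r\big(u(X_r)+r\bar A(X_0)\big)\big]\Big\rangle.
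$$

Lemma 2, (A8) and (A9) show that $R_r\mathsf b_r$, $R_r\mathsf c_r$ and $R_r\mathsf A_r-\Sigma K^\top(X_0)$ are $O(\sqrt r)$ in $L^2$. By (H1) and (H3), so is $\Sigma K^\top(X_0)-\Sigma K^\top(X_r)$. The Cauchy–Schwarz inequality and stationarity now give

$$
D(r)=\big\langle(\Sigma K^\top:\nabla^2u)(X_r)\big\rangle+O(\sqrt r)=\langle M:\nabla^2u\rangle+O(\sqrt r).
$$

No continuity of $\nabla^2u$ is needed, because both factors have been moved to the same time $r$.

Together with (A11) and Lemma 1, this yields $|S-S_\ell|\le C2^{-\ell/2}$. Term $k$ of the series is then $O(2^{-k/2})$, so the series converges absolutely. ∎

## Appendix B: Technical Details for the Error Bounds

### 1. Size of the weights

For the block $[i,i+1]$, let $\mathrm{Av}$ denote the operation $\sum_{k\le\ell}n_k^{-1}\sum_j$ in (12). Define

$$
\Xi_i=\mathrm{Av}\,\xi_k^s,\qquad
\Xi_i'=\mathrm{Av}\,(s-i)\,\xi_k^s,\qquad
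\Upsilon_i=\mathrm{Av}\Big[\eta_k^s-\xi_k^s\int_i^s\bar A(X_t)\,dt\Big].
$$

**Lemma 4.** *The $L^4$ norms of $\Xi_i$, $\Xi_i'$ and $\Upsilon_i$ are at most $C\Lambda_\ell$. Moreover, $|\langle\Xi_i\rangle|\le C2^{-\ell}$.*

*Proof.* Level $0$ is bounded by (A9) and BDG. Fix $k\ge1$ and $r=2^{-k}$. Let $\chi_s$ be any of the multipliers $1$, $s-i$ or $\int_i^s\bar A$. Each is known at time $s$ and has bounded moments of all orders.

Measuring time from $s$, we have

$$
\xi_k=\int_r^{2r}H_rR_t\,(\varphi_t\cdot dW_t+c\,dt).
$$

The integrand is adapted because $H_r$ is known at time $r$. BDG, Hölder's inequality and (A9) give

$$
\|\chi_s\xi_k^s\|_4\le C\big[r^{-1/2}\omega(2r)+1\big],\qquad \|\eta_k^s\|_4\le C\omega(2r). \tag{B1}
$$

By (A5) and (A10) with $f=1$, the mean of $\xi_k^s$ given the past up to time $s$ is $M:\nabla^2(Q_r1-Q_{2r}1)(X_s)$. The bound on $\mathsf c_r$ shows that this is $O(r)$ in every $L^p$.

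Subtract these conditional means. The remaining terms are martingale differences in $j$, because the windows do not overlap. Burkholder's inequality and (B1) give

$$
\Big\|\frac1{n_k}\sum_j\chi_s\xi_k^s\Big\|_4\le Cn_k^{-1/2}\big[r^{-1/2}\omega(2r)+1\big]+Cr.
$$

Since $n_k\le2^k$, both this bound and the bound on $\eta_k^s$ are at most a constant times term $k$ of (13). Summing over $k$ proves the first claim.

The means telescope to $\langle\Xi_i\rangle=\langle M:\nabla^2Q_{2^{-\ell}}1\rangle$, which is $O(2^{-\ell})$. ∎

### 2. Proof of Theorem 2

We use two standard consequences of exponential strong mixing [25, 26]. The first is that, for functionals $Z,Z'$ of path segments separated by a time $t$,

$$
|\mathrm{Cov}(Z,Z')|\le Ce^{-\mu t}\|Z\|_3\|Z'\|_3. \tag{B2}
$$

The second is that, for a stationary sequence $Z_i$ of functionals of the path on $[i,i+1]$, and for $2\le p<p'$,

$$
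\Big\|\sum_{i<n}(Z_i-\langle Z_0\rangle)\Big\|_p\le C\sqrt n\,\|Z_0\|_{p'}. \tag{B3}
$$

The weights are such functionals, since $dW=\Sigma^{-1}(dX-F\,dt)$.

Put $\Phi_i=u(X_{i+1})+\int_i^{i+1}\bar A$ and $\Delta_i=m_{i+1}-m_i$. Both have moments of all orders, and

$$
\int_i^{i+N+1}\bar A=\Phi_i+\sum_{j=1}^N\Delta_{i+j}-u(X_{i+N+1}).
$$

Substituting into (12) gives $\widehat S=E_1+E_2-E_3-E_4$, where the sums over $i$ run from $0$ to $T-1$ and

$$
\begin{aligned}
E_1&=\frac1T\sum_i(\Upsilon_i+\Xi_i\Phi_i), &
E_2&=\frac1T\sum_i\Xi_i\sum_{j=1}^N\Delta_{i+j},\\
E_3&=\frac1T\sum_i\Xi_i\,u(X_{i+N+1}), &
E_4&=\frac{\widehat A-\langle A\rangle}T\sum_i\big[(N+1)\Xi_i-\Xi_i'\big].
\end{aligned}
$$

Recall that $2^{-\ell}\le1/T$ and $N\le T$.

**The term $E_1$.** By stationarity, the martingale property of $m$ and (A3), its mean is $S_\ell$. Its summands have $L^3$ norm at most $C\Lambda_\ell$. Then (B3) and Theorem 1 give $\|E_1-S\|_2\le C\Lambda_\ell/\sqrt T$.

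**The term $E_2$.** Reorder the sum as

$$
TE_2=\sum_n\Delta_n\sum_{\substack{n-N\le i<n\\0\le i<T}}\Xi_i.
$$

The inner sum is known at time $n$, so this is a sum of at most $2T$ martingale differences. By (B3) and Lemma 4, the inner sum has $L^3$ norm at most $C\Lambda_\ell\sqrt N$. Since $\Delta_n\in L^6$, orthogonality gives $\|E_2\|_2\le C\Lambda_\ell\sqrt{N/T}$.

**The term $E_3$.** Since $\langle u\rangle=0$, (B2) bounds its mean by $C\Lambda_\ell e^{-\mu N}$. Each summand has $L^3$ norm at most $C\Lambda_\ell$ and depends on a segment of length $N+1$. Covariances between summands are therefore at most $C\Lambda_\ell^2$, and they decay exponentially beyond lag $N+1$. Hence $\mathrm{Var}\,E_3\le C\Lambda_\ell^2N/T$.

**The term $E_4$.** By (B3) and Lemma 4,

$$
\|\widehat A-\langle A\rangle\|_6\le \frac{C}{\sqrt T},\qquad
\Big\|\frac1T\sum_i\Xi_i\Big\|_3\le \frac{C\Lambda_\ell}{\sqrt T},\qquad
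\Big\|\frac1T\sum_i\Xi_i'\Big\|_3\le C\Lambda_\ell.
$$

Hence $\|E_4\|_2\le C\Lambda_\ell(N/T+T^{-1/2})$.

Adding the four bounds proves (14).

In case (a), every term of (13) is bounded, so $\Lambda_\ell\le C(1+\ell)$. In case (b), $2^k/n_k\le4k^2$, so $\Lambda_\ell\le C+C\sum_kk\,(2^{-\varepsilon k}+2^{-k/2})$, which is finite. The total window length per unit time is

$$
1+\sum_{k=1}^{\ell}n_k2^{1-k}\le1+\sum_{k\ge1}(2^{1-k}+k^{-2})<5. \qquad ∎
$$

**Piecewise Hölder data.** By (A1), $X_0$ lies within distance $t^{1/4}$ of one of the hyperplanes with probability $O(t^{1/4})$. Since $\|X_t-X_0\|_p\le C_p\sqrt t$, the event $|X_t-X_0|>t^{1/4}$ also has probability $O(t^{1/4})$. Outside these two events, $X_0$ and $X_t$ lie in the same cell, where the Hölder bound applies. On these events, use Hölder's inequality and the moment bounds. Together this gives $\omega(r)\le Cr^\varepsilon$ for some $\varepsilon>0$.

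### 3. Proof of Proposition 3

Let $\Pi_\theta$ be the Euler transition kernel, and let $\Pi=\Pi_{\theta_0}$. For fixed $h$, its density on the torus is bounded below uniformly in $\theta$, so the chain is uniformly ergodic. The function $u=h\sum_{i\ge0}\Pi^i\bar A$ is bounded and satisfies $u-\Pi u=h\bar A$. Thus

$$
\langle A\rangle_\theta-\langle A\rangle=h^{-1}\langle(\Pi_\theta-\Pi)u\rangle_\theta.
$$

The right side is $O(|\theta-\theta_0|)\sup|A|$. Since this holds for every bounded $A$, the invariant laws converge in total variation as $\theta\to\theta_0$.

One Euler step from $x$ is exactly the frozen dynamics run for time $h$. Differentiating the mean and covariance of this Gaussian step shows that the sensitivity of the chain is

$$
\langle J\cdot\nabla Q_hu\rangle+\langle M:\nabla^2Q_hu\rangle. \tag{B4}
$$

With left-point sums, $m_t$ is a martingale on the grid and $m_r-e_r=u(X_r)+r\bar A(X_0)$. The factor $R_t$ is the exact likelihood ratio of the frozen chain to the Euler chain. The first equality in (A5) holds for bounded Borel $f$, because $Q_r$ is Gaussian.

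Steps 1 and 2 of Appendix A.4 therefore apply for $r\ge h$. The diffusion terms telescope to $D(h)=\langle M:\nabla^2Q_hu\rangle$. Gaussian integration by parts at each step shows that the drift weight contributes $\langle J\cdot\nabla Q_hu\rangle$. Hence $S_\ell$ equals (B4).

For the moment bound, interpolate the scheme in continuous time, holding $\varphi$ constant on each step. Since $\varphi$ is bounded, (A9) and (B1) hold with constants independent of $h$. The windows start at grid points, so the proof of Lemma 4 applies and gives $\|\Xi\|_4\le C\Lambda_\ell$. For Hölder data, $\omega(r)\le Cr^\varepsilon$ uniformly in $h$.

Finally, the ordinary one-step weight is $hH_h=Z^\top\mathsf MZ-\operatorname{tr}\mathsf M$, with $Z$ standard normal. These weights are martingale differences of variance $2\langle\|\mathsf M\|_{\rm HS}^2\rangle$, and there are $1/h$ of them per unit time. This gives the variance quoted in Section IV. ∎
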